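\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Large Stein fillings from the chain relation]{Arbitrarily large Stein fillings \\ from the chain relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baykur and Van Horn-Morris that, for infinitely many contact $3$-manifolds, there is a sequence of Stein fillings whose Euler characteristics tend to $+\infty$ while their signatures tend to $-\infty$. The fillings come from rearranging a chain relation, and their signatures are bounded by counting repeated letters in a word of length ten.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a closed contact $3$-manifold is to decide how much it constrains the topology of its Stein fillings. Stipsicz \cite{S} conjectured that it allows only finitely many values of the Euler characteristic $\chi$ and the signature $\sigma$; see also Ozbagci and Stipsicz \cite{OS}. Baykur and Van Horn-Morris showed that finiteness fails for both invariants at once:

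\begin{theorem}[{\cite[Theorem 1.1]{BV1}}]\label{main}
There are pairwise non-homeomorphic closed contact $3$-manifolds $(Y_{g,k},\xi_{g,k})$, indexed by $g\geq 2$ and $k\geq 1$, with the following property. Given any numbers $E$ and $S$, each $(Y_{g,k},\xi_{g,k})$ has a Stein filling $X$ with $\chi(X)>E$ and $\sigma(X)<S$.
\end{theorem}

The proof in \cite{BV1} starts from Lefschetz fibrations over surfaces of positive genus, given by commutator relations of Baykur, Korkmaz and Monden \cite{BKM}. It develops a theory of spinal open books to turn these into Stein fillings of one contact manifold, and it obtains the signatures from Endo's formula for hyperelliptic fibrations \cite{E}. The statement about $\chi$ was later reproved with ordinary open books in \cite{BV2}, and much more briefly by Dalyan, Korkmaz and Pamuk \cite{DKP}; neither paper recovers the statement about $\sigma$. Further long factorizations are found in \cite{BMV}, and invariants of the resulting fillings are computed in \cite{BNP}.

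We prove the whole of Theorem~\ref{main}, with examples different from those of \cite{BV1}, by way of the following estimate. Here $F$ is a compact oriented surface of genus $g$ with connected boundary, and $t_\delta$ is its boundary twist.

\begin{theorem}\label{fillings}
Let $g\geq 2$, let $\psi$ be a product of $k\geq 1$ right-handed Dehn twists along nonseparating curves in $F$, and put $n=8g^2+4g+k$. For every $m\geq 0$, the contact $3$-manifold supported by the open book $(F,t_\delta\psi)$ has a Stein filling $X_m$ with
\[
\chi(X_m)=1-2g+n+10m \qquad\text{and}\qquad \sigma(X_m)\leq n-2m .
\]
\end{theorem}

The idea is to write the chain relation on a two-holed torus as
\[
P\cdot t_bt_y^{-1}=t_xt_c^{-1},\qquad\text{where}\quad P=t_a^2\,t_bt_c\,t_a^2\,t_bt_c\,t_a^2 .
\]
The multitwists $t_bt_y^{-1}$ and $t_xt_c^{-1}$ are conjugate, and both become positive when multiplied by the central element $t_\delta$. So a positive mapping class $\phi$ is conjugate to $P\phi$, and any factorization of it can be lengthened by ten twists. The six letters $t_a$ and two letters $t_c$ of $P$ give a negative definite lattice of rank $5+1$. This is more than half of ten, which forces the signature down.

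The closest earlier argument is that of \cite[Section 2]{DKP}, and ours owes much to it and to its sources. Forming a commutator from two pairs of curves goes back to Korkmaz and Ozbagci \cite{KO}, its application to the chain relation is from \cite{BKM}, and the use of a fixed entry of the commutator as a monodromy is from \cite{DKP}. The unboundedness of $\chi$ for the monodromies $t_\delta\psi$ is known from \cite{DKP,BMV}. We make two simplifications. First, the monodromy in \cite{DKP} is the diffeomorphism carrying one pair of curves to the other, which is therefore built as an explicit product of twelve twists and checked on the curves. We use the \emph{other} entry of the commutator. The diffeomorphism then serves only to conjugate, and we never need to know what it is. Second, we cut the chain relation so that the count of letters above applies. This replaces signature formulas such as those of \cite{E,EN}, and works in the same way in every genus.

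Section~\ref{prelim} lists the standard facts that we quote, none of which comes from the papers just discussed. Section~\ref{construction} contains the proof and some remarks.

\section{Preliminaries}\label{prelim}

Throughout, $F$ is as above with $g\geq 2$, and curves are simple, closed and contained in the interior of $F$.

\subsection{Mapping class groups}

Let $\Gamma_g^1$ be the mapping class group of $F$ relative to its boundary, with products composed from right to left, and let $t_v$ be the right-handed Dehn twist along a curve $v$. Recall that $ht_vh^{-1}=t_{h(v)}$, that twists along disjoint curves commute, that $t_ut_vt_u=t_vt_ut_v$ if $u$ and $v$ cross exactly once, and that $t_\delta$ is central. The \emph{change of coordinates principle} \cite[Section 1.3]{FM}, a consequence of the classification of surfaces, says that $\Gamma_g^1$ acts transitively on the ordered $r$-tuples of disjoint curves whose union has connected complement, up to isotopy.

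A \emph{chain} is a sequence of curves in which consecutive curves cross exactly once and all other pairs are disjoint. We use two \emph{chain relations} \cite[Proposition 4.12]{FM}:
\begin{equation}\label{chain}
(t_at_bt_c)^4=t_xt_y, \qquad (t_{c_1}\cdots t_{c_{2g}})^{4g+2}=t_\delta .
\end{equation}
In the first, $a,b,c$ is a chain whose regular neighborhood has boundary $x\cup y$. In the second, $c_1,\dots,c_{2g}$ is any chain of $2g$ curves in $F$.

A \emph{positive word} of length $\ell$ is a word $w=t_{v_1}\cdots t_{v_\ell}$ in which every $v_i$ is nonseparating. For $h\in\Gamma_g^1$, we write $h(w)$ for the positive word $t_{h(v_1)}\cdots t_{h(v_\ell)}$. It represents $hwh^{-1}$.

\subsection{Open books and Stein fillings}

Each $\Phi\in\Gamma_g^1$ defines an open book $(F,\Phi)$, which supports a closed contact $3$-manifold $(Y_\Phi,\xi_\Phi)$. Up to contactomorphism this depends only on the conjugacy class of $\Phi$. Since the binding is connected,
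\begin{equation}\label{homology}
H_1(Y_\Phi;\Z)\cong H_1(F;\Z)/\operatorname{im}(\Phi_*-1).
\end{equation}

Given a positive word $w=t_{v_1}\cdots t_{v_\ell}$, place points $p_\ell,\dots,p_1$ in order around $\partial D^2$. Let $X(w)$ be the result of attaching $2$-handles to $F\times D^2$ along the curves $v_i\times\{p_i\}$, each with framing $-1$ relative to the surface $F\times\{p_i\}$. This is the Lefschetz fibration over $D^2$ with monodromy factorization $w$ \cite[Section 8.2]{GS}. Counting handles gives
\begin{equation}\label{count}
\chi(X(w))=1-2g+\ell, \qquad b_2(X(w))\leq \ell .
\end{equation}

\begin{theorem}[Loi--Piergallini \cite{LP}, Akbulut--Ozbagci \cite{AO}; see {\cite[Section 3]{OS}}]\label{stein}
If a positive word $w$ represents $\Phi$, then $X(w)$ has a Stein structure that fills $(Y_\Phi,\xi_\Phi)$.
\end{theorem}

\section{Stein fillings with large Euler characteristic and small signature}\label{construction}

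\subsection{Main construction}

Let $N$ be a regular neighborhood of a chain $a,b,c$. It is a torus with two boundary curves $x$ and $y$. Build $F$ by gluing to $N$, along $x$ and $y$, a connected surface $N'$ of genus $g-2$ with three boundary components. All five curves are nonseparating in $F$. Set
\[
P=t_a^2\,t_bt_c\,t_a^2\,t_bt_c\,t_a^2, \qquad \phi=t_\delta\,t_bt_y^{-1}.
\]

\begin{proposition}\label{words}
There are a positive word $w_0$ of length $8g^2+4g$ and an element $f\in\Gamma_g^1$ such that, for every $m\geq 0$, the positive word
\[
w_m=f(P)\,f^2(P)\cdots f^m(P)\,f^m(w_0)
\]
represents $\phi$.
\end{proposition}

\begin{proof}
By a change of coordinates, there is a chain of $2g$ curves ending with $y$. So \eqref{chain} expresses $t_\delta$ as a positive word of length $8g^2+4g$ with last letter $t_y$. Replacing that letter by $t_b$ gives a positive word $w_0$ for $t_\delta t_y^{-1}t_b=\phi$.

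Next we recall a standard variant of the first relation in \eqref{chain}. For $\rho=t_at_bt_c$, the braid relations give $\rho t_a=t_b\rho$ and $\rho t_b=t_c\rho$, so that
\[
P\,t_bt_c=(t_a\rho)^3=t_at_bt_c\,\rho^3=\rho^4=t_xt_y .
\]
Multiplying on the right by $t_c^{-1}t_y^{-1}t_\delta$, we get
\[
P\phi=t_\delta\,t_xt_c^{-1}.
\]

The curves $b$ and $c$ cross once, so neither separates $N$. Hence $F\setminus(b\cup y)$ consists of two connected pieces joined along $x$, and $F\setminus(x\cup c)$ consists of two connected pieces joined along $y$. Both complements are connected, so some $f\in\Gamma_g^1$ has $f(x)=b$ and $f(c)=y$. Then $f\,(P\phi)\,f^{-1}=\phi$. Thus if $w_m$ represents $\phi$, so does $f(Pw_m)=w_{m+1}$.
\end{proof}

To bound the signature, we use the familiar fact that repeated vanishing cycles give chains of spheres of square $-2$.

\begin{lemma}\label{signature}
If a positive word $w$ of length $\ell$ begins with $h_1(P)\cdots h_m(P)$, where $h_1,\dots,h_m\in\Gamma_g^1$, then $\sigma(X(w))\leq \ell-12m$.
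\end{lemma}

\begin{proof}
Choose disjoint half-disks $D_1,\dots,D_m\subset D^2$ such that the arc $D_j\cap\partial D^2$ contains in its interior the ten points $p_i$ belonging to the block $h_j(P)$. Choose disjoint annular neighborhoods $A_j$ and $C_j$ of the disjoint curves $h_j(a)$ and $h_j(c)$. Let $U_j$ be the union of $A_j\times D_j$ with the six handles of this block attached along $h_j(a)$. Let $V_j$ be the union of $C_j\times D_j$ with the two handles of this block attached along $h_j(c)$. Taking the handles thin, we obtain $2m$ pairwise disjoint $4$-manifolds in $X(w)$.

Each of them is $S^1\times D^3$ with $r$ handles attached along parallel circles $S^1\times\{\mathrm{pt}\}$, with framing $-1$ relative to the product framing, where $r=6$ or $2$. Its Kirby diagram is a dotted circle with $r$ mutually unlinked meridians framed $-1$. Its second homology is therefore
\[
\{z\in\Z^r : z_1+\dots+z_r=0\}, \qquad\text{with}\quad z\cdot z=-(z_1^2+\dots+z_r^2).
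\]
So $\bigoplus_j \bigl(H_2(U_j)\oplus H_2(V_j)\bigr)$ is negative definite of rank $(5+1)m$. Its map to $H_2(X(w))$ preserves intersection numbers, as the pieces are disjoint, and is thus injective. Hence $b_2^-(X(w))\geq 6m$, and \eqref{count} gives
\[
\sigma(X(w))=b_2^+-b_2^-\leq b_2-2b_2^-\leq \ell-12m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fillings}]
After a conjugation we may assume that $\psi=t_b\psi'$, with $\psi'$ a positive word of length $k-1$. Then $t_\delta\psi=\phi\,t_y\psi'$. By Proposition~\ref{words}, this is represented by the positive word $w_mt_y\psi'$, of length $n+10m$. By Theorem~\ref{stein}, $X_m=X(w_mt_y\psi')$ is a Stein filling of the given contact manifold. Its Euler characteristic is given by \eqref{count}, and Lemma~\ref{signature} yields $\sigma(X_m)\leq n+10m-12m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(Y_{g,k},\xi_{g,k})$ be supported by $(F,t_\delta t_b^k)$. For large $m$, the filling $X_m$ of Theorem~\ref{fillings} has $\chi(X_m)>E$ and $\sigma(X_m)<S$. The twist $t_\delta$ acts trivially on $H_1(F;\Z)$, and the image of $(t_b^k)_*-1$ is generated by $k$ times the primitive class $[b]$. By \eqref{homology},
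\[
H_1(Y_{g,k};\Z)\cong\Z^{2g-1}\oplus\Z/k\Z ,
\]
and this group determines $g$ and $k$.
\end{proof}

\subsection{Final remarks}

We close with two consequences of the construction, neither of which was needed above.

\smallskip
\noindent\textbf{Homology spheres.} In Theorem~\ref{fillings}, take $\psi=t_{c_1}\cdots t_{c_{2g}}$, the monodromy of the $(2,2g+1)$ torus knot in $S^3$. By \eqref{homology}, multiplication by $t_\delta$ does not change the first homology of the $3$-manifold. So integral homology spheres also occur among the examples.

\smallskip
\noindent\textbf{Self-cobordisms.} Attaching Weinstein handles along the ten curves of $P$, placed on successive pages, gives a Stein cobordism $W$ from $(Y_\phi,\xi_\phi)$ to $(Y_{P\phi},\xi_{P\phi})$. The two ends are contactomorphic and Stein fillable. This cannot happen for planar contact structures \cite[Theorem 2.2]{P}. A cobordism of the same kind is implicit in \cite{DKP}, and the relation between self-cobordisms and unbounded fillings is discussed by Li and Mak \cite{LM}. In these terms, $X_{m+1}$ is obtained from $X_m$ by inserting a copy of $W$. By Novikov additivity the signatures $\sigma(X_m)$ form an arithmetic progression with difference $\sigma(W)$. Theorem~\ref{fillings} forces $\sigma(W)\leq -2$, so they are in fact strictly decreasing.

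\end{document}
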